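# Sharp convergence rates to Barenblatt solutions for p-Laplace type diffusions in divergence and non-divergence form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parviainen and Vázquez proved that nonnegative solutions of $u_t=|Du|^{q-p}\Delta_pu$ with compactly supported data converge, without a rate, to a Barenblatt solution in a fictitious dimension. We find the optimal rate throughout their range of exponents. Each such solution has an asymptotic centre, and the rate about this centre is given by an explicit, often irrational, exponent. The result is new also for the $p$-Laplace equation, where it gives the optimal rate in relative error expected by Bonforte, Chlebicka and Simonov. We also extend the convergence theorem to sign-changing data without compact support.

## 1. Introduction

Let $n\ge2$ and $p,q>1$, and put
$$a=\frac{q-1}{p-1},\quad d=1+a(n-1),\quad \lambda=d(q-2)+q,\quad q'=\frac q{q-1},\quad b=\frac{q-2}{q-1}.$$
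We study bounded, uniformly continuous viscosity solutions in $\mathbb R^n\times(0,\infty)$ of
$$u_t=F(Du,D^2u):=a|Du|^{q-2}\Big(\Delta u+(p-2)\frac{D^2u\,Du\cdot Du}{|Du|^2}\Big),\qquad u(\cdot,0)=u_0.\tag{1.1}$$
The factor $a$ only fixes the unit of time. For $q=p$ this is the $p$-Laplace equation, and for $q=2$ it is the normalized one. For radial functions it reads $u_t=r^{1-d}(r^{d-1}\Phi(u_r))_r$, where $\Phi(\xi)=|\xi|^{q-2}\xi$. **We always assume $\lambda>0$**, which is the range condition of [PV].

Write $\mathbb S$ for the unit sphere, and
$$\overline u(r)=\max_{|x|=r}u,\qquad \underline u(r)=\min_{|x|=r}u,\qquad \mathcal M(f)=\int_0^\infty f\,r^{d-1}dr,\qquad \|f\|_1=\mathcal M(|f|).$$
Let $E(\xi)=(1+b\xi)_+^{1/b}$ and $P(v)=(v^b-1)/b$, read as $e^\xi$ and $\log v$ when $b=0$. The Barenblatt solution of mass $M>0$ is
$$\mathcal B_M(x,t)=R^{-d}E\big(c_M-|x/R|^{q'}/q'\big),\qquad R=R(t)=(\lambda t)^{1/\lambda},$$
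where $c_M$ is fixed by $\mathcal M(\mathcal B_M)=M$. Set $\mathcal B_0=0$ and $\mathcal B_{-M}=-\mathcal B_M$.

### Previous results

The best result I know for general $p,q$ is the following.

**Theorem PV** ([PV, Theorem 5.2]). *If $0\le u_0\in C_c(\mathbb R^n)$ and $u_0\not\equiv0$, then $t^{d/\lambda}\|u(t)-\mathcal B_M(t)\|_\infty\to0$ for some $M>0$.*

More is known in the divergence case $q=p$. For $p>2$, convergence is due to Kamin and Vázquez [KV], and Lee, Petrosyan and Vázquez [LPV] showed that the rescaled support becomes convex and tends to a ball. Entropy methods give rates of convergence to an uncentred Barenblatt solution [DD, A].

For $q=p\in(\frac{2n}{n+1},2)$ and nonzero $0\le u_0\in L^1$, Bonforte, Simonov and Stan [BSS, Theorem 1.1] proved that $u/\mathcal B_M\to1$ uniformly if and only if
$$\sup_{\varrho>0}\ \varrho^{\frac p{2-p}-n}\int_{|x|>\varrho}u_0\,dx<\infty.\tag{1.2}$$
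Bonforte, Chlebicka and Simonov [BCS, Theorem 1] obtained an algebraic rate in this limit, under a further trapping assumption for small $p$. Their Table 1 lists the optimal rate as unknown and expects it to be $t^{-\min\{1,1/\lambda\}}$.

### New results

The first theorem, new for $p\ne q$, removes the sign and support assumptions and identifies the mass.

**Theorem 1.** *Let $u_0$ be continuous, tend to $0$ at infinity, and satisfy $\mathcal M(\overline{|u_0|})<\infty$. Then $\mathcal M(\overline u(t))$ is nonincreasing, $\mathcal M(\underline u(t))$ is nondecreasing, both tend to the same limit $M\in\mathbb R$, and*
$$t^{d/\lambda}\|u(t)-\mathcal B_M(t)\|_\infty\to0 .$$
*If $0\le u_0\not\equiv0$, then $M>0$.*

For radial $u_0\ge0$ the integrability condition is necessary. If it fails, comparison with truncated data gives $t^{d/\lambda}u(0,t)\to\infty$.

The main theorem concerns continuous data such that
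$$0\le u_0\le \mathcal B_{M'}(\cdot,T')\ \text{ for some }M',T'>0,\qquad u_0\not\equiv0.\tag{H}$$
This includes all the data of Theorem PV. Let $\mu$ be the positive root of
$$\mu^2+\big(d(q-1)-q\big)\mu=\frac{2n(q-1)^2}{p-1}.\tag{1.3}$$
At $\mu=1$ the left side equals $(n-1)(q-1)^2/(p-1)$, so $\mu>1$. Put $\omega_*=\min\{\mu,\lambda\}$.

**Theorem 2.** *Assume (H), and let $M$ be as in Theorem 1. There are $x_*\in\mathbb R^n$ and $C$, depending on the solution, such that for large $t$*
$$\|u(\cdot,t)-\mathcal B_M(\cdot-x_*,t)\|_\infty\le C\,t^{-(d+\omega_*)/\lambda}.$$
*Moreover:*

- *If $q>2$, then $\{u(\cdot,t)>0\}$ lies between the balls with centre $x_*$ and radii $R_M(t)\pm Ct^{(1-\omega_*)/\lambda}$. Here $R_M(t)$ is the radius of the support of $\mathcal B_M(t)$.*
- *If $q<2$, then $\|u(\cdot,t)/\mathcal B_M(\cdot-x_*,t)-1\|_\infty\le Ct^{-\omega_*/\lambda}$.*

*The same estimates hold with $x_*$ replaced by $0$ and $\omega_*$ by $\min\{1,\lambda\}$.*

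For $q>2$ we have $\omega_*>1$, so the distance between the unscaled free boundary and a sphere tends to zero.

**Theorem 3.** *The exponent $\omega_*$ is optimal for all $n,p,q$. If $\mu<\lambda$, there is even a datum satisfying (H) and a constant $c>0$ such that, for all large $t$,*
$$\|u(\cdot,t)-v(|\cdot-x'|)\|_\infty\ge c\,t^{-(d+\mu)/\lambda}$$
*for every $x'\in\mathbb R^n$ and every nonincreasing function $v$.*

For the $p$-Laplace equation with $p>2$, (1.3) gives $2<\mu<p<\lambda$. For example, if $n=2$ and $p=3$, the error $o(t^{-2/5})$ of Theorem PV becomes the sharp bound $O(t^{-(3+\sqrt{33})/10})$. For $p<2$ we have $\mu>p>\lambda$, and we confirm the rate expected in [BCS].

**Corollary 4.** *Let $\frac{2n}{n+1}<p<2$. Let $u$ be the weak solution of $u_t=\Delta_pu$ with nonzero datum $0\le u_0\in L^1$ satisfying (1.2), and let $M=|\mathbb S|^{-1}\int u_0$. Then, for some $x_*\in\mathbb R^n$,*
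$$\Big\|\frac{u(t)}{\mathcal B_M(t)}-1\Big\|_\infty=O\big(t^{-\min\{1,1/\lambda\}}\big),\qquad \Big\|\frac{u(t)}{\mathcal B_M(\cdot-x_*,t)}-1\Big\|_\infty=O(t^{-1}).$$
*Both rates are optimal.*

The numbers $1,\lambda,\mu$ are the decay rates of the translation, time-shift and quadrupole modes of the linearized flow. This picture comes from the porous medium and fast diffusion equations [DKM, S], and Corollary 4 is an analogue of [KM].

Here the linearization breaks down at the maximum of $\mathcal B_M$ as well as at its free boundary, and for $p\neq q$ there is no divergence structure. We therefore linearize only on a slowly expanding annulus. Its boundary is handled with singular barriers and a one-sided flux inequality for spherical maxima.

## 2. Preliminaries and proof of Theorem 1

We use standard linear parabolic theory [L], Theorem PV, and the following facts.

**Well-posedness** ([OS]; see [PV, §2 and Proposition 4.4]). Bounded uniformly continuous data have unique solutions, ordered like the data. Sub- and supersolutions obey the comparison principle in bounded cylinders. Locally uniform limits of solutions are solutions, and each $\mathcal B_M$ is a solution.

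The equation is invariant under rigid motions, $u\mapsto \pm u+\text{const}$, and $u\mapsto Au(Bx,A^{q-2}B^qt)$. Hence the flow is an $L^\infty$ contraction, and it preserves vanishing at infinity. For continuous functions vanishing at infinity, comparison extends to unbounded domains and to the inside or outside of moving spheres. To see this, add a small constant and use cylinders of short duration.

**Regularity** ([IJS, Theorem 1.1 and §§4–5]). Solutions satisfy interior Hölder estimates for $u$ and $Du$ that depend only on $n,p,q$ and $\sup|u|$. In any cylinder, $u$ and $Du$ are the locally uniform limits of $u^\delta$ and $Du^\delta$, where $u^\delta$ is a smooth solution of (1.1) with $|Du|^2$ replaced by $|Du|^2+\delta^2$.

By Schauder theory, $u$ is therefore smooth where $Du\ne0$. By scaling,
$$|u|\le A\ \text{ in }B_\rho(x_0)\times(t_0-A^{2-q}\rho^q,t_0]\quad\Longrightarrow\quad|Du(x_0,t_0)|\le CA/\rho.\tag{2.1}$$

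**Lemma 2.1.** *Let $u$ be a solution, let $0<t_1<t_2$, and let $0\le\zeta\in C_c^1([0,\infty)\times[t_1,t_2])$. Then*
$$\big[\mathcal M(\overline u\zeta)\big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\mathcal M\big(\overline u\zeta_t-\Phi(\overline u_r)\zeta_r\big)\,dt .$$
*The reverse inequality holds for $\underline u$.*

*Proof.* The function $w=\overline{u^\delta}$ is locally Lipschitz and semiconvex. At a point of twice differentiability and a maximizing direction $\theta$, we have
$$Du^\delta=w_r\theta,\qquad u^\delta_t=w_t,\qquad u^\delta_{rr}\le w_{rr},\qquad\Delta_{\mathbb S}u^\delta\le0.$$
Thus, almost everywhere,
$$w_t\le\Theta_\delta'(w_r)w_{rr}+\tfrac{d-1}r\Phi_\delta(w_r),$$
where $\Phi_\delta(\xi)=(\xi^2+\delta^2)^{(q-2)/2}\xi$, $\Theta_\delta(0)=0$, and
$$\Theta_\delta'(\xi)=a(\xi^2+\delta^2)^{(q-2)/2}\Big(1+\frac{(p-2)\xi^2}{\xi^2+\delta^2}\Big)>0.$$
By semiconvexity, the singular part of $\partial_r\Theta_\delta(w_r)$ is nonnegative. So $w_t\le\partial_r\Theta_\delta(w_r)+\frac{d-1}r\Phi_\delta(w_r)$ in distributions on $\{r>0\}$.

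Both $\Theta_\delta$ and $\Phi_\delta$ tend to $\Phi$ locally uniformly. Where $\overline u_r$ exists, it equals $u_r$ in every maximizing direction. Since limits of maximizers are maximizers, $w_r\to\overline u_r$ boundedly almost everywhere. This proves the claim when $\zeta$ vanishes near $r=0$.

Cutting off a general $\zeta$ at $r\sim h$ costs $O(h^{d-1})$, which tends to $0$ because $d>1$. For $\underline u$, apply the result to $-u$. ∎

Let $X$ be the space of continuous radial $f$ that vanish at infinity and have $\|f\|_1<\infty$. Let $S_t$ be the flow of (1.1).

**Lemma 2.2.** *On $X$, the flow conserves $\mathcal M$ and contracts $\|\cdot\|_1$. If $0\le f\in X$ has mass $M$, then*
$$\|S_tf\|_\infty\le CM^{q/\lambda}t^{-d/\lambda},\qquad \|S_tf-\mathcal B_M(t)\|_1\to0.$$

*Proof.* First let $f$ have compact support, and put $v=S_tf$. Then $|v|\le\mathcal B_{M'}(t+T')$ for some $M',T'$. The flux $r^{d-1}\Phi(v_r)$ tends to $0$ as $r\to\infty$, locally uniformly in $t>0$. For $q\ge2$ this is immediate from (2.1). For $q<2$, (2.1) gives $|v_r|\le Cr^{-2/(2-q)}$, and $\lambda>0$ means $(d-1)(2-q)<2(q-1)$.

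So Lemma 2.1 gives conservation of mass. As in Crandall and Tartar [CT],
$$\mathcal M((S_tf-S_tg)_+)\le\mathcal M(S_t\max\{f,g\}-S_tg)=\mathcal M((f-g)_+).$$
Both properties extend to $X$ by approximating the data uniformly and in $\|\cdot\|_1$.

For compactly supported $f\ge0$, the convergence follows from Theorem PV, dominated convergence and conservation of mass. It extends to $0\le f\in X$ by contraction.

Finally, suppose $0\le v(t_0)\le A$ and $\max v(t_0+A^{2-q}\rho^q)\ge A/2$. By (2.1), $v\ge A/4$ at the later time on an interval of length $c\rho$, so $M\ge cA\rho^d$. Hence an upper bound $A$ is halved within time $CM^{q/d}A^{-\lambda/d}$. Summing these times gives the decay estimate. ∎

**Proof of Theorem 1.** Let $f^\pm=\overline{(\pm u)_+}$. By comparison, $f^\pm(t)\le S_{t-t_1}f^\pm(t_1)$. Hence $M^\pm(t):=\mathcal M(f^\pm(t))$ decreases to a limit $M^\pm$, and
$$\|f^\pm(t)-S_{t-t_1}f^\pm(t_1)\|_1=M^\pm(t_1)-M^\pm(t).$$
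Let $t\to\infty$ and then $t_1\to\infty$. Lemma 2.2 gives
$$\|f^\pm(t)-\mathcal B_{M^\pm}(t)\|_1\to0.\tag{2.2}$$

By Lemma 2.2 and (2.1), the solutions $u_k=k^du(kx,k^\lambda t)$ are uniformly bounded and uniformly Lipschitz in $x$ for $t\ge t_0>0$. So (2.2) implies $t^{d/\lambda}\|f^\pm-\mathcal B_{M^\pm}\|_\infty\to0$. In particular, the tails of $u_k$ are uniformly small for large $k$. Every subsequential limit $u_\infty$ is a solution with $\overline{(\pm u_\infty)_+}=\mathcal B_{M^\pm}$.

Suppose $M^+>0$ and fix $t$. On the connected set $\{x\neq0:\mathcal B_{M^+}(x,t)>0\}$ we have $u_\infty\le\mathcal B_{M^+}$, with equality somewhere. At a contact point the gradients agree and are nonzero, so both functions are smooth nearby. By the strong maximum principle the contact set is open, so it is the whole set. Then $u_\infty>0$ near the origin, which forces $M^-=0$ and $u_\infty=\mathcal B_{M^+}$.

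The case $M^->0$ is symmetric, and the case $M^+=M^-=0$ is trivial. This proves the convergence, with $M=M^+-M^-$. Comparison with radial solutions gives the monotonicity of $\mathcal M(\overline u)$ and $\mathcal M(\underline u)$. Both tend to $M$ by (2.2), since $|\overline u|,|\underline u|\le f^++f^-$.

If $0\le u_0\not\equiv0$, then $u\ge c>0$ on some $\overline B_\rho(x_0)\times[0,t_1]$. For small $M''$ we have $\mathcal B_{M''}(\cdot,t_1)\le c$, and $\mathcal B_{M''}\le dM''\rho^{-d}\le c$ on $|x|=\rho$ at all times. Comparison outside the ball, as in [PV], gives
$$u(x,t)\ge\mathcal B_{M''}(x-x_0,t)\qquad(t\ge t_1).\tag{2.3}$$
Hence $M>0$. ∎

## 3. Self-similar variables

From now on assume (H). By scaling we may take $c_M=0$, and we write $\mathcal B=\mathcal B_M$. Set
$$u=R^{-d}U(y,\tau),\quad y=x/R=r\theta,\quad \tau=\log R,\quad s=r^{q'}/q',\quad z=1-bs,$$
$$\nu=d/q',\qquad\kappa=1/q,\qquad\beta=(d-1)/q'=\nu-1+\kappa>0.$$
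Then $\mathcal B$ becomes $E(-s)$. Let $I=\{s>0:z>0\}$. An *annulus* means a set $\{s'\le s\le s''\}$ with $[s',s'']\subset I$.

Where $U>0$, put $\phi=P(U)+s$. The *flatness* $\varepsilon(\tau)$ is the least $\varepsilon\ge0$ such that
$$E\big(-s-\varepsilon(1+s)\big)\le U(\cdot,\tau)\le E\big(-s+\varepsilon(1+s)\big)\quad\text{in }\mathbb R^n.\tag{3.1}$$
Our aim is to prove $\varepsilon(\tau)=O(e^{-\omega_*\tau})$ after a translation. A fixed translation of $u$ changes a small flatness by $O(e^{-\tau})$, because $|s(y+y')-s(y)|\le C|y'|(1+s)$ for $|y'|\le1$.

### Exact solutions

The function $\mathcal B_{M'}(x,(1+\sigma)t)$ corresponds to $U=E(-s+f)$ with $f$ affine in $s$. Writing $c=c_{M'}$, we have
$$\begin{aligned}f&=P\big((1+\sigma)^{-d/\lambda}\big)+(1+\sigma)^{-bd/\lambda}c+\big(1-(1+\sigma)^{-1/(q-1)}\big)s\\&=c+\sigma\frac{s-s_*}{q-1}+O\big((c^2+\sigma^2)(1+s)\big),\qquad s_*=\frac{d(q-1)}\lambda\in I.\end{aligned}\tag{3.2}$$
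In particular, $\mathcal B_t\le0$ for $s\le s_*$ and $\mathcal B_t\ge0$ for $s\ge s_*$.

A constant time shift corresponds to $\sigma$ proportional to $e^{-\lambda\tau}$. By the inverse function theorem, every small affine datum $f(\tau_0)=\alpha_0+\alpha_1(s-s_*)$ therefore generates an exact solution $E(-s+f)$. Uniformly for $\tau\ge\tau_0$, it satisfies
$$f=\alpha_0+\alpha_1e^{-\lambda(\tau-\tau_0)}(s-s_*)+O\big((\alpha_0^2+\alpha_1^2)(1+s)\big).\tag{3.3}$$

### The linearized equation

Where $U>0$ and $DU\ne0$, the function $\Pi=P(U)=-s+\phi$ satisfies
$$\Pi_\tau=(1+b\Pi)\big(F(D\Pi,D^2\Pi)+d\big)+|D\Pi|^q+y\cdot D\Pi.\tag{3.4}$$
For radial $\phi$ we have $F=-r^{1-d}(r^d(1-\phi_s)^{q-1})_r$, and the last two terms of (3.4) equal $q's[(1-\phi_s)^q-(1-\phi_s)]$. Since $Ds$ is an eigenvector of $D^2s$, the only angular term in the first variation of $F$ is $a|Ds|^{q-2}r^{-2}\Delta_{\mathbb S}\phi$. Thus $\phi_\tau=L\phi+N$, where $N$ is the quadratic Taylor remainder and
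$$L=\mathcal D_\nu+\frac{az}{q's}\Delta_{\mathbb S},\qquad \mathcal D_\alpha=q\big[z(s\partial_s^2+\alpha\partial_s)-s\partial_s\big].$$
On spherical harmonics of degree $j$, $L$ acts as an operator $L_j$ with
$$L_js^k=\Big[qk(k-1+\nu)-\frac a{q'}j(j+n-2)\Big]zs^{k-1}-qk\,s^k.\tag{3.5}$$
For $j=1$ the bracket equals $q(k-\kappa)(k+\beta)$. For $j=2$ it vanishes at $k=\mu/q$, by (1.3).

Put
$$m=\min\{s,z\},\qquad \ell=\frac m{1+s}\le1,\qquad\rho=\frac{rm}s .$$

**Lemma 3.1.** *Fix $h\in(0,1]$. There are constants $c_0,C,C_k$, depending only on $n,p,q,h$ (and $k$), with the following property. If $s(y_0)\in I$ and $\varepsilon(\cdot)\le\varepsilon\le c_0\ell(s(y_0))$ on $[\tau_0-h,\tau_0]$, then $\phi$ is smooth near $(y_0,\tau_0)$, and at that point*
$$|D^k\phi|\le C_k\varepsilon(1+s)\rho^{-k},\qquad|\phi_s|\le C\varepsilon/\ell,\qquad|N|+m|N_s|\le C\varepsilon^2\ell^{-2}(1+s).$$

*Proof.* By scaling, take $\tau_0=0$. Evaluate $s,z,m,\rho$ at $y_0$, and set $A=mE'(-s)$. Then $A^{2-q}\rho^q$ is a constant multiple of $m^2/(sz)\le1$. Consider the solution
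$$\tilde u(x,t)=A^{-1}\big[u(y_0+\rho x,\ \lambda^{-1}+A^{2-q}\rho^qt)-E(-s)\big],$$
and define $\tilde{\mathcal B}$ likewise. We have
$$\frac{P(u)+s}m=\frac zmP\Big(1+\frac mz\tilde u\Big),\qquad P(\mathcal B)=P\big((\lambda t)^{-d/\lambda}\big)-(\lambda t)^{-\frac1{q-1}}\frac{|x|^{q'}}{q'},$$
the second formula being in the original variables. Note that $m\le s$, $m\le z$, and that $\max\{s,z\}$ is comparable to $1+s$.

It follows that, on a fixed small backward cylinder, all derivatives of $\tilde{\mathcal B}$ are bounded and $|D\tilde{\mathcal B}|\ge c$, uniformly in $y_0$. On that cylinder, (3.1) gives $|\tilde u-\tilde{\mathcal B}|\le C\varepsilon/\ell$.

If $c_0$ is small, the Hölder gradient estimate and interpolation give $|D\tilde u|\ge c/2$ on a smaller cylinder. Schauder estimates then bound all derivatives of $\tilde u$. Applied to the linear equation for the difference, they give $\|\tilde u-\tilde{\mathcal B}\|_{C^k}\le C_k\varepsilon/\ell$. This proves the first two bounds, since $\partial_s=\frac{\rho}{q'm}\partial_r$.

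The quantities $1+b\Pi$, $D\Pi$ and $D^2\Pi$ have the scales $z$, $s/r$ and $s^2/(mr^2)$. The function $\phi$ perturbs each by at most $C\varepsilon/\ell$ times its scale. On these scales the nonlinear terms in (3.4) have size at most $C(zs/m+s)\le C(1+s)$. Taylor's formula, differentiated once for $N_s$, gives the last bound. ∎

## 4. A first rate

Fix $s_1<s_*<s_2$ in $I$, and let $\mathcal K=\{s_1\le s\le s_2\}$.

**Lemma 4.1.** $\varepsilon(\tau)\to0$.

*Proof.* By Theorem 1, $U\to E(-s)$ uniformly. If $q\le2$, then (H), (2.3) and (3.2) give $|\phi|\le C+o(1)(1+s)$. Since $\phi\to0$ locally uniformly, the claim follows.

If $q>2$, then $P(U)\to\max\{-s,-1/b\}$ uniformly. It remains to show that $\operatorname{supp}U\subset\{r\le r_*+o(1)\}$, where $s(r_*)=1/b$. For $\eta>0$ and $\theta\in\mathbb S$, consider the travelling wave solution
$$W=\big(b\eta^{1/(q-1)}(r_*+\eta+\eta t-x\cdot\theta)_+\big)^{1/b}.$$
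Let $u_k=k^du(kx,k^\lambda t)$. By (H), $u_k$ vanishes on $\{|x|\ge r_*\}\times[0,t_0]$ for some $t_0>0$ and all large $k$. By Theorem 1, it tends to zero uniformly on $\{|x|\ge r_*\}\times[t_0,1/\lambda]$.

For large $k$, independent of $\theta$, comparison gives $u_k\le W$ on $\{x\cdot\theta\ge r_*\}\times[0,1/\lambda]$. So $U(\cdot,\log k)$ vanishes for $r\ge r_*+\eta+\eta/\lambda$. ∎

**Lemma 4.2.** *$\varepsilon(\tau)=O(e^{-\omega\tau})$ for some $\omega>0$.*

*Proof.* For $\iota\in(0,1]$, define $\varepsilon_\iota$ as in (3.1), with $1+\iota s$ in place of $1+s$. It is comparable to $\varepsilon(\cdot)$. Fix $T>2$ by $e^{-\lambda(T-2)}s_*/(s_*-s_1)=1/2$.

Let $\tau_0$ be large and put $\epsilon=\varepsilon_\iota(\tau_0)$. We may assume $\epsilon>0$. Comparison with (3.3) gives $U\le E(-s+f)$ for $\tau\ge\tau_0$, where
$$f=\epsilon\big[1+\iota s-\iota(1-e^{-\lambda(\tau-\tau_0)})(s-s_*)\big]+O(\epsilon^2(1+s)).\tag{4.1}$$
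There is a symmetric lower bound. So $\varepsilon(\tau)\le C\epsilon$ for $\tau\ge\tau_0$, with $C$ independent of $\iota$.

We claim that there is an annulus $\mathcal K'\supset\mathcal K$, independent of $\iota$, that contains a point where $\phi(\cdot,\tau_0+1)\le\epsilon/2$. If an annulus $\mathcal K'$ contains no such point, then at that time
$$\mathcal M(\underline U)-M\ge\tfrac\epsilon2\mathcal M\big(1_{\mathcal K'}E'(-s)\big)-C\epsilon\,\mathcal M\big((1-1_{\mathcal K'})(1+s)E'(-s)\big)-o(\epsilon).$$
Since $(1+s)E'(-s)$ has finite mass, the right side is positive for a large enough $\mathcal K'$. This contradicts Theorem 1 and proves the claim.

The bracket in (4.1) is at least $1$, so $f-\phi\ge\epsilon/3$ at that point. By Lemma 3.1, $f-\phi\ge0$ solves a uniformly parabolic linear equation with bounded coefficients near $\mathcal K'$. Harnack's inequality gives
$$\phi\le f-c_1\epsilon\quad\text{on }\mathcal K\times[\tau_0+2,\tau_0+T],$$
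with $c_1\in(0,1)$ independent of $\iota$.

By (3.3) there is an exact solution with
$$\hat f=f+\frac{c_1\epsilon}2\Big[-1+e^{-\lambda(\tau-\tau_0-2)}\frac{s_*-s}{s_*-s_1}\Big]+O(\epsilon^2(1+s)),$$
with no error term at $\tau_0+2$. We have $\hat f\ge\phi$ on the parabolic boundary of $\{s\le s_1\}\times[\tau_0+2,\tau_0+T]$, and hence inside. Therefore $\phi\le f-c_1\epsilon/5$ on $\{s\le s_2\}$ at time $\tau_0+T$.

Now fix $\iota$ with $\iota s_*\le c_1/10$. Use the last bound for $s\le s_2$, and (4.1) alone for $s\ge s_2$. For large $\tau_0$ we get
$$U(\cdot,\tau_0+T)\le E\big(-s+(1-c_2)\epsilon(1+\iota s)\big)$$
with a fixed $c_2>0$. The lower bound improves in the same way, using $\mathcal M(\overline U)\ge M$. Thus $\varepsilon_\iota(\tau_0+T)\le(1-c_2)\varepsilon_\iota(\tau_0)$ for all large $\tau_0$. ∎

The next lemma reduces global estimates to estimates on one annulus.

**Lemma 4.3.** *Let $0<\omega\le\lambda$. If $\varepsilon(\tau)\to0$ and $\phi=O(e^{-\omega\tau})$ on $\mathcal K$, then $\varepsilon(\tau)=O(e^{-\omega\tau})$.*

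*Proof.* Let $\sigma=\sigma_0e^{-\omega(\tau-\tau_0)}$ with $\sigma_0>0$ small, and let $W^\pm=\mathcal B(x,t\pm t\sigma)$. Since $\omega\le\lambda$, we have $0\le(t\sigma)'\le\sigma_0$. In the viscosity sense,
$$W^\pm_t-F(DW^\pm,D^2W^\pm)=\pm(t\sigma)'\,\mathcal B_t(x,t\pm t\sigma).$$
So on $\{s\ge s_2\}$, $W^+$ is a supersolution and $W^-$ is a subsolution. On $\{s\le s_1\}$ the roles are exchanged.

By (3.2), in these two regions $W^\pm$ corresponds to $E(-s+f^\pm)$, where $f^\pm$ has the sign of $\pm(s-s_*)$ and $c\sigma(1+s)\le|f^\pm|\le C\sigma(1+s)$. For large $\tau_0$, the hypotheses place $u$ between the barriers at $\tau=\tau_0$ and on $s=s_1,s_2$. Comparison finishes the proof. ∎

## 5. Improving the rate

### Three one-dimensional operators

We have $\partial_s\mathcal D_\alpha=\mathcal D_\alpha'\partial_s$, where
$$\mathcal D'_\alpha=q\big[z(s\partial_s^2+(\alpha+1)\partial_s)-(1+b)s\partial_s-(1+b\alpha)\big].$$
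A direct computation gives
$$\mathcal D'_\alpha s^{-k}=q\Big[\frac{k(k-\alpha)}s-(1-k)\big(1+b(\alpha-k)\big)\Big]s^{-k}.\tag{5.1}$$
Define
$$\mathcal A_0=\mathcal D_\nu',\qquad\mathcal A_1=\mathcal D'_{\nu+2\kappa}-1,\qquad\mathcal A_2=L_2 .$$
By (3.5), (5.1) and $q(1+b\nu)=\lambda$, we have $\mathcal A_iH_i\le-\Lambda_iH_i$ on $I$ for the following choices.

- $H_0=1$ and $\Lambda_0=\lambda$.
- If $q\ge2$, then $H_1=1$ and $\Lambda_1=\lambda+1+2b$. If $q<2$, then $H_1=s^{-\kappa}$ and $\Lambda_1=(\lambda+2)/q'=\lambda+(d-1)(2-q)/q$. In both cases $\Lambda_1>\lambda$.
- $H_2=s^{\mu/q}$ and $\Lambda_2=\mu$, with equality.

Fix $0<\gamma<\min\{\kappa,\beta/2\}$, and define the weights
$$V_0=\min\{1,s\}^{\kappa-\gamma}/\ell,\qquad V_1=s^{-\kappa}/\ell,\qquad V_2=1+s .$$
Choose smooth positive functions $J_i$ on $I$ that equal the following near the ends of $I$.

| | $s\to0$ | $z\to0$ ($q>2$) | $s\to\infty$ ($q=2$) | $s\to\infty$ ($q<2$) |
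|---|---|---|---|---|
| $J_0$ | $s^{\kappa-1-2\gamma}$ | $z^{-1-\gamma}$ | $s^2$ | $1$ |
| $J_1$ | $s^{-\kappa-1-\gamma}$ | $z^{-1-\gamma}$ | $s^2$ | $s^{-\kappa}$ |
| $J_2$ | $s^{-\gamma}$ | $z^{-\gamma}$ | $s^2$ | $s$ |

There is $\Lambda^*\in(\lambda,\Lambda_1)$ such that
$$J_i\ge cV_i\ell^{-\gamma},\qquad\mathcal A_iJ_i\le-\Lambda^*J_i+C_0H_i\quad\text{on }I.\tag{5.2}$$
The first inequality is read from the table. The second needs checking only near the ends of $I$.

- As $s\to0$, we have $\mathcal A_iJ_i/J_i\to-\infty$. This follows from (5.1) and (3.5), because $1-\kappa+2\gamma<\nu$, $1+\kappa+\gamma<\nu+2\kappa$ and $\gamma<\beta$.
- As $z\to0$, we have $\mathcal A_iJ_i/J_i\sim c\,(b(1+\gamma)-1)/z$ with $c>0$. This tends to $-\infty$ because $\gamma<1/(q-2)$.
- If $q=2$, then at infinity $\lim\mathcal A_iJ_i/J_i\le-4<-\lambda$.
- If $q<2$, then $J_i=H_i$ near infinity for $i=0,1$, and $\mathcal A_2J_2/J_2\to-\lambda+2nab/q'<-\lambda$.

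Fix $\delta\in(0,\gamma^2/6]$ with $(1+\delta)\lambda<\Lambda^*$. It depends only on $n,p,q$.

**Proposition 5.1.** *Suppose $\varepsilon(\tau)=O(e^{-\omega\tau})$ with $0<\omega\le\lambda$. Let $\omega'\in(\omega,(1+\delta)\omega]\setminus\{1,\lambda,\mu\}$ and $\omega''=\min\{\omega',\omega_*\}$. Then there is $\xi\in\mathbb R^n$ such that, on every annulus,*
$$\phi=e^{-\tau}s^\kappa\,\xi\cdot\theta+O(e^{-\omega''\tau}).$$

*Proof.* Let $\eta=\gamma\omega/6$ and $G=\{(s,\tau):\tau\ge\tau_0,\ \ell(s)\ge e^{-\eta\tau}\}$, with $\tau_0$ large. The time slices of $G$ are intervals that increase to $I$, and Lemma 3.1 applies on $G$.

Split $\phi=\phi^{(0)}+\phi^{(1)}+\phi^{(2)}$ into spherical harmonics of degree $0$, degree $1$ and degrees at least $2$. Split $N$ likewise. Write $\phi^{(1)}=s^\kappa v(s,\tau)\cdot\theta$, and set
$$\Psi(s,\tau)=\int_\tau^\infty\phi^{(0)}(s,\tau')\,d\tau'.$$
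Identifying $N^{(1)}$ with its coefficient vector, we have
$$\Psi_\tau=-\phi^{(0)}=\mathcal D_\nu\Psi+\int_\tau^\infty N^{(0)}d\tau',\qquad v_\tau+v=\mathcal D_{\nu+2\kappa}v+s^{-\kappa}N^{(1)}.\tag{5.3}$$

*Step 1: angular oscillation near the origin.* By (3.5), there is a small $s_0$ such that $L_1s^k\le-(2\lambda+1)s^k$ on $(0,s_0]$ for $k=\kappa-\gamma$ and for $k=-\gamma$.

Consider $g=\|\phi-\phi^{(0)}\|_{L^2(\mathbb S)}$ on the region $e^{-\omega\tau/3}\le s\le s_0$. There $g\le Ce^{-\omega\tau}$ and, where $g>0$,
$$g_\tau-L_1g\le Ce^{-2\omega\tau}s^{-2}\le Ce^{-\omega\tau}s .$$
The maximum principle gives
$$g\le Ce^{-\omega\tau}\big(s^{\kappa-\gamma}+e^{-\gamma\omega\tau/3}s^{-\gamma}\big).$$
For $s\ge ce^{-\eta\tau}$, the second term is bounded by a multiple of the first.

After rescaling $y$ by $r$ and $\tau$ by $s$, the operator $\partial_\tau-L$ is uniformly parabolic with bounded coefficients. The interior $L^2$–$L^\infty$ estimate for $\phi-\phi^{(0)}$ therefore yields
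$$\overline\phi-\underline\phi\le Ce^{-\omega\tau}s^{\kappa-\gamma}\qquad(e^{-\eta\tau}\le s\le s_0/2).\tag{5.4}$$

*Step 2: the flux near the origin.* Apply Lemma 2.1 with test functions of $|x|/R(t)$ that approximate an indicator function. For almost every $r$,
$$\Big[\int_0^r\overline U\,\varrho^{d-1}d\varrho\Big]_\tau^{\tau_1}\le\int_\tau^{\tau_1}r^{d-1}\big(\Phi(\overline U_r)+r\overline U\big)\,d\tau'.$$
In the range of (5.4), the left side is at least $-Cr^de^{-\omega\tau}$. By Lemma 3.1, the integrand on the right equals
$$r^d\,\overline U\big(1-(1-\overline\phi_s)^{q-1}\big)=r^dE(-s)\big[(q-1)\overline\phi_s+O(e^{-2\omega\tau'}s^{-2})\big].$$
Letting $\tau_1\to\infty$ gives $\int_\tau^\infty\overline\phi_s\,d\tau'\ge-Ce^{-\omega\tau}$. In the same way, $\int_\tau^\infty\underline\phi_s\,d\tau'\le Ce^{-\omega\tau}$.

Integrate both inequalities over $[s,2s]$ and use (5.4). For $e^{-\eta\tau}\le s\le s_0/4$ this gives
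$$|\Psi(2s,\tau)-\Psi(s,\tau)|\le Ce^{-\omega\tau}s^{\kappa-\gamma}.$$
By (5.3), we also have $s|\Psi_{ss}|\le C(|\Psi_s|+e^{-\omega\tau})$ in the range of (5.4). The mean value theorem and Gronwall's inequality on $[s,2s]$ give
$$|\Psi_s|\le Ce^{-\omega\tau}s^{\kappa-\gamma-1}\qquad(e^{-\eta\tau}\le s\le s_0/4).\tag{5.5}$$

*Step 3: barriers on $G$.* Put
$$g_0=|\Psi_s|,\qquad g_1=|v_s|,\qquad g_2=\|\phi^{(2)}\|_{L^2(\mathbb S)}.$$
Differentiate (5.3) in $s$, and use Lemma 3.1 and (5.5). On $G$ we obtain $g_i\le Ce^{-\omega\tau}V_i$. Where $g_i>0$, we also obtain
$$(\partial_\tau-\mathcal A_i)g_i\le Ce^{-2\omega\tau}\ell^{-3}V_i\le Ce^{-\omega'\tau}J_i.$$
The last inequality holds because $2\omega-3\eta\ge\omega'$.

On the lateral boundary of $G$ we have $\ell=e^{-\eta\tau}$. There (5.2) gives $g_i\le Ce^{-(\omega+\gamma\eta)\tau}J_i\le Ce^{-\omega'\tau}J_i$.

Let $k_i'=-\Lambda_ik_i+C_0e^{-\omega'\tau}$ with $k_i(\tau_0)=0$, and set
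$$Z_i=e^{-\omega'\tau}J_i+k_i(\tau)H_i.$$
By (5.2), $(\partial_\tau-\mathcal A_i)Z_i\ge(\Lambda^*-\omega')e^{-\omega'\tau}J_i$. The maximum principle gives $g_i\le CZ_i$ on $G$. When $q<2$ the region $G$ is unbounded. In that case $g_i$ grows at most linearly in $s$, and we first add an arbitrarily small multiple of the supersolution $e^{C\tau}(1+s)^2$.

Since $\omega'\ne\Lambda_i$, we conclude that on every annulus
$$g_i=O\big(e^{-\min\{\omega',\Lambda_i\}\tau}\big).\tag{5.6}$$

*Step 4: conclusion.* On a fixed annulus, $N$ and $N_s$ are $O(e^{-2\omega\tau})$. The $L^2$–$L^\infty$ estimate and (5.6) give $\phi^{(2)}=O(e^{-\omega''\tau})$.

Interior gradient estimates for the equations of $\Psi_s$ and $v_s$ give $\Psi_{ss}=O(e^{-\omega''\tau})$ and $v_{ss}=O(e^{-\omega'\tau})$. Since $\mathcal D_\alpha$ has no zeroth-order term, (5.3) yields
$$\phi^{(0)}=O(e^{-\omega''\tau}),\qquad(e^\tau v)_\tau=O(e^{(1-\omega')\tau}).$$
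If $\omega'<1$, then $v=O(e^{-\omega'\tau})$, and we take $\xi=0$. If $\omega'>1$, then $e^\tau v=\xi+O(e^{(1-\omega')\tau})$. Here $\xi$ does not depend on $s$, because $e^\tau v_s\to0$. ∎

## 6. Proofs of Theorem 2 and Corollary 4

**Proof of Theorem 2.** Start from the rate given by Lemma 4.2. While $\omega<\omega_*$, apply Proposition 5.1 with some $\omega'\ge(1+\delta/2)\omega$. There are three cases.

- If $\omega''\le1$, the term containing $\xi$ is absorbed in the error.
- If $\omega>1$, then $\phi=o(e^{-\tau})$ on annuli, so $\xi=0$.
- If $\omega\le1<\omega''$, replace $u$ by $u(\cdot+x_*,\cdot)$ with $x_*=(q')^{-\kappa}\xi$. Since $Ds=(q's)^\kappa\theta$, the new $\phi$ satisfies, on annuli,
$$\phi(y+e^{-\tau}x_*,\tau)+s(y)-s(y+e^{-\tau}x_*)=O(e^{-\omega''\tau}+e^{-2\tau}).$$
Here $\omega''\le1+\delta<2$, and the new flatness still tends to $0$.

In each case Lemma 4.3 gives $\varepsilon(\tau)=O(e^{-\omega''\tau})$. After finitely many steps, with at most one translation,
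$$\varepsilon(\tau)=O(e^{-\omega_*\tau})=O(t^{-\omega_*/\lambda}).\tag{6.1}$$

The three estimates now follow from (3.1). The function $(1+s)E'(-s+\varepsilon(1+s))$ is bounded uniformly for small $\varepsilon$, which gives the $L^\infty$ bound. If $q>2$, the two bounds in (3.1) are positive exactly on balls of radii $r_*+O(\varepsilon)$. If $q<2$, their ratios to $E(-s)$ are $1+O(\varepsilon)$.

Undoing the translation adds $O(e^{-\tau})$ to the flatness. This gives the last assertion of the theorem. ∎

**Proof of Corollary 4.** By [BSS, Theorem 1.1], condition (1.2) implies $u(t)\le\mathcal B_{M'}(t+T')$ for $t\ge1$ and some $M',T'$. So $u(\cdot,1)$ satisfies (H). Continuous weak solutions of the $p$-Laplace equation are viscosity solutions [JLM].

Apply Theorem 2, in which now $\omega_*=\lambda$. A unit time shift changes $\mathcal B_M$ by a relative error $O(1/t)$, and conservation of mass identifies $M$. The solutions $\mathcal B_M(x,t+1)$ and $\mathcal B_M(x-x_0,t+1)$ show that the rates are optimal. ∎

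## 7. Proof of Theorem 3

If $\lambda\le\mu$, take $u=\mathcal B_M(x,t+1)$. For each fixed $M'$ and large $t$, the maxima of $u(t)$ and $\mathcal B_{M'}(t)$ differ by at least $ct^{-(d+\lambda)/\lambda}$. This proves optimality in that case.

Now let $\mu<\lambda$. Let $Y=\theta_1\theta_2$, and let $Q$ be the reflection $x_1\mapsto-x_1$.

*Step 1: the example.* Start the flow at $t_0=1/\lambda$, that is, at $\tau=0$, from
$$\mathcal B(\cdot,t_0)+\epsilon\psi,\qquad\psi=\chi(s)Y,\qquad 0\le\chi\in C_c^\infty(s_1,s_2),\quad\chi\not\equiv0,$$
with $\epsilon>0$ small. The change of initial time affects flatness only by $O(e^{-\lambda\tau})$, which is negligible here.

The solution is even, and it is invariant under $(x_1,x_2)\mapsto(-x_1,-x_2)$. So $u-u\circ Q$ is odd in $x_1$ and in $x_2$. Comparison in $\{x_1,x_2>0\}$ gives $(u-u\circ Q)Y\ge0$.

On $[t_0,2t_0]$, the functions $\mathcal B+\epsilon\psi\pm C\epsilon(t-t_0)$ are a supersolution and a subsolution, because $\mathcal B$ is smooth with nonzero gradient near $\operatorname{supp}\psi$. So $U\not\equiv U\circ Q$ on $\mathcal K$ at some small time $\tau=2h>0$ independent of $\epsilon$.

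By (3.3), the flatness stays $O(\epsilon)$. Lemma 3.1 therefore applies near $\mathcal K$ for $\tau\ge h$. The strong maximum principle gives $U>U\circ Q$ on $\mathcal K\cap\{y_1,y_2>0\}$ for all $\tau>2h$.

Now rescale $u$ slightly so that its asymptotic mass has $c_M=0$. Since $u$ is even and $\mu>1$, Theorem 2 forces $x_*=0$. By (6.1), $\varepsilon(\tau)=O(e^{-\mu\tau})$.

*Step 2: a monotone quantity.* The operator $L$ is formally symmetric with respect to the measure
$$d\pi=E'(-s)s^{\nu-1}ds\,d\theta.$$
The function $w=\phi-\phi\circ Q$ satisfies $wY\ge0$ and $w_\tau=\tilde Lw$. Here $\tilde L$ is the linearization of (3.4), averaged over the segment from $\Pi\circ Q$ to $\Pi$. It commutes with the reflections in $y_1$ and in $y_2$, since each of them exchanges $\Pi$ and $\Pi\circ Q$.

Write $H=H_2$ and $J=J_2$. For small $\eta>0$, set
$$f=e^{\mu\tau}\big[(1-e^{-\eta\tau/2})H-e^{-\eta\tau}J\big].$$
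By (5.2) and $\Lambda^*>\mu$,
$$f_\tau+L_2f\ge e^{\mu\tau}H\big(\tfrac\eta2e^{-\eta\tau/2}-C_0e^{-\eta\tau}\big).$$

The ratio $J/H$ blows up like a power at both ends of $I$. For $q<2$ this uses $\mu<\lambda<q$. Hence $s$, $1/s$ and $1/z$ are at most $Ce^{C\eta\tau}$ on $\{f\ge0\}$, with $C$ independent of $\eta$. On this set, Lemma 3.1 bounds the coefficients of $\tilde L-L$, together with four derivatives, by $Ce^{-(\mu-C\eta)\tau}$.

Let $\tilde L^*$ be the adjoint with respect to $\pi$. The function $(\tilde L^*-L)(fY)$ is odd in $\theta_1$ and in $\theta_2$. It is therefore bounded by $C|Y|$ times its $C^2(\mathbb S)$ norm, which gives
$$|(\tilde L^*-L)(fY)|\le Ce^{-(\mu-C\eta)\tau}e^{\mu\tau}H|Y|\qquad\text{on }\{f\ge0\}.$$

The singular part of $\tilde L^*(f_+Y)$ is $Y$ times a nonnegative measure. This is Kato's inequality, obtained by approximating $f_+$ by smooth convex functions of $f$. Since $wY\ge0$, it follows that
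$$\frac d{d\tau}\int wf_+Y\,d\pi\ge\int_{\{f>0\}}wYe^{\mu\tau}H\Big(\tfrac\eta2e^{-\eta\tau/2}-C_0e^{-\eta\tau}-Ce^{-(\mu-C\eta)\tau}\Big)d\pi\ge0$$
for small $\eta$ and large $\tau$. By Step 1, $\int wf_+Y\,d\pi$ is positive for large $\tau$. As $f_+\le e^{\mu\tau}H$, we obtain
$$\int_{\{f>0\}}|w|H\,d\pi\ge ce^{-\mu\tau}.\tag{7.1}$$

*Step 3: the lower bound.* On $\{f>0\}$ we have $|w|\le Ce^{-\mu\tau}(1+s)$. Moreover $\int(1+s)H\,d\pi<\infty$. For $q\ge2$ this is clear. For $q<2$ it is equivalent to $\lambda+b\mu>0$, which holds because $1<\mu<\lambda<2(q-1)$ forces $b>-1$.

So a fixed annulus contributes at least $\frac c2e^{-\mu\tau}$ to (7.1). In the original variables,
$$\|u(t)-u(t)\circ Q\|_\infty\ge ct^{-(d+\mu)/\lambda}.\tag{7.2}$$

Finally, let $v$ be nonincreasing, and let $\mathcal E=\|u(t)-v(|\cdot-x'|)\|_\infty$. Two translates of $v(|\cdot|)$ with centres a distance $\varrho$ apart differ in $L^\infty$ by
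$$\Gamma(\varrho)=\operatorname*{ess\,sup}_{r>0}\big(v(r)-v(r+\varrho)\big),$$
which is nondecreasing in $\varrho$. Since $u$ is even, $\Gamma(2|x'|)\le2\mathcal E$. Hence
$$\|u(t)-u(t)\circ Q\|_\infty\le2\mathcal E+\Gamma(|x'-Qx'|)\le4\mathcal E.$$
Together with (7.2), this proves the theorem. ∎

## References

[A] M. Agueh, *Rates of decay to equilibria for p-Laplacian type equations*, Nonlinear Anal. 68 (2008).

[BCS] M. Bonforte, I. Chlebicka, N. Simonov, *Refined asymptotics for the Cauchy problem for the fast p-Laplace evolution equation*, arXiv:2405.05405.

[BSS] M. Bonforte, N. Simonov, D. Stan, *The Cauchy problem for the fast p-Laplacian evolution equation. Characterization of the global Harnack principle and fine asymptotic behaviour*, J. Math. Pures Appl. 163 (2022); arXiv:2103.03312.

[CT] M. G. Crandall, L. Tartar, *Some relations between nonexpansive and order preserving mappings*, Proc. Amer. Math. Soc. 78 (1980).

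[DD] M. Del Pino, J. Dolbeault, *Asymptotic behavior of nonlinear diffusions*, Math. Res. Lett. 10 (2003).

[DKM] J. Denzler, H. Koch, R. J. McCann, *Higher-order time asymptotics of fast diffusion in Euclidean space: a dynamical systems approach*, Mem. Amer. Math. Soc. 234 (2015).

[IJS] C. Imbert, T. Jin, L. Silvestre, *Hölder gradient estimates for a class of singular or degenerate parabolic equations*, Adv. Nonlinear Anal. 8 (2019); arXiv:1609.01123.

[JLM] P. Juutinen, P. Lindqvist, J. Manfredi, *On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation*, SIAM J. Math. Anal. 33 (2001).

[KM] Y. J. Kim, R. J. McCann, *Potential theory and optimal convergence rates in fast nonlinear diffusion*, J. Math. Pures Appl. 86 (2006).

[KV] S. Kamin, J. L. Vázquez, *Fundamental solutions and asymptotic behaviour for the p-Laplacian equation*, Rev. Mat. Iberoamericana 4 (1988).

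[L] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[LPV] K. Lee, A. Petrosyan, J. L. Vázquez, *Large-time geometric properties of solutions of the evolution p-Laplacian equation*, J. Differential Equations 229 (2006).

[OS] M. Ohnuma, K. Sato, *Singular degenerate parabolic equations with applications to the p-Laplace diffusion equation*, Comm. Partial Differential Equations 22 (1997).

[PV] M. Parviainen, J. L. Vázquez, *Equivalence between radial solutions of different parabolic gradient-diffusion equations and applications*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020); arXiv:1801.00613.

[S] C. Seis, *Long-time asymptotics for the porous medium equation: the spectrum of the linearized operator*, J. Differential Equations 256 (2014).
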